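# Minkowski Measurability and Complex Dimensions of Lattice Fractals with Polyhedral Holes in Three-Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture of Lapidus asserts that a self-similar set of noninteger dimension, satisfying the open set condition, is Minkowski measurable if and only if it is nonlattice. We prove the conjecture for all self-similar sets in $\mathbb R^3$ that contain the boundary of a polyhedral feasible open set. The holes of these sets need not be convex, and their tube functions can involve elliptic integrals. More generally, we show that the tube function of a spray of finitely many polyhedra, scaled by powers of one ratio, is never regularly varying with index in $(0,1)$. Lattice self-similar sprays of this kind, of dimension in $(2,3)$, have infinitely many principal complex dimensions. The proof uses the monodromy of tube functions.

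## 1. Introduction

### 1.1. The lattice/nonlattice dichotomy: from the line to space

Let $F_t$ be the $t$-neighborhood of a compact set $F\subset\mathbb R^N$. The set $F$ is *Minkowski measurable* in dimension $D$ if $t^{D-N}|F_t|$ has a positive finite limit as $t\to0^+$.

Suppose that $F$ is the attractor of similarities $S_1,\dots,S_J$ with ratios $r_i\in(0,1)$. A nonempty bounded open set $O$ is *feasible* if the sets $S_iO$ are disjoint subsets of $O$. If such a set exists, the dimension $D$ of $F$ is given by $\sum r_i^D=1$. The system is *lattice* if all the $r_i$ are integer powers of one number $r\in(0,1)$.

Lapidus [Lap] conjectured that, for noninteger $D$, Minkowski measurability is equivalent to being nonlattice. His original formulation concerned $N-1<D<N$. Gatzouras [Gat] proved that every nonlattice system with a feasible open set has a Minkowski measurable attractor. On the line, the converse was established in [Lap] and [Fal] under additional hypotheses, and in general by Kombrink and Winter [KomWi].

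In higher dimensions, the lattice case requires showing that a certain periodic function is not constant. Lapidus, Pearse and Winter [LapPeWi] did so when the tube function of the holes is a polynomial up to their inradius. Kombrink, Pearse and Winter [KomPeWi] treated piecewise polynomial, or *pluriphase*, tube functions. Recently, Freiberg and Lippold [FreLip] handled certain planar families, some of which are not pluriphase with respect to their natural open set.

Convex polyhedra are pluriphase, but general polyhedra are not (see Example 4.5). We settle the polyhedral case in $\mathbb R^3$. We do not prove the conjecture for sets whose holes have fractal walls.

### 1.2. Polyhedral sprays and their tube functions

**Definition 1.1.** The *tube function* of an open set $\Omega\subset\mathbb R^3$ of finite volume is
$$V_\Omega(t):=|\{x\in\Omega: d(x,\partial\Omega)<t\}|.$$
A nonempty bounded open set $G$ is *polyhedral* if $\partial G$ is a finite union of convex polytopes. It need not be convex or connected.

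Note that $V_{\lambda G}(t)=\lambda^3V_G(t/\lambda)$, and that tube functions add over disjoint unions of open sets.

**Definition 1.2.** Let $G_1,\dots,G_m$ be polyhedral and let $r\in(0,1)$. A *lattice polyhedral spray* is a nonempty open set of finite volume that is a disjoint union of sets, each congruent to some $r^nG_i$ with $n\ge0$. The multiplicities are arbitrary.

The *self-similar spray* with generator $G$ and ratios $r_1,\dots,r_J$ consists of one copy of $r_{w_1}\cdots r_{w_k}G$ for each finite word $w$, including the empty word.

Following [LapRaŽu], the *distance zeta function* of $\Omega$ is
$$\zeta_\Omega(s):=\int_\Omega d(x,\partial\Omega)^{s-3}\,dx.$$
The poles of its meromorphic continuation on the boundary of its half-plane of convergence are the *principal complex dimensions* of $\Omega$.

### 1.3. Overview of the main results

**Overview of Chapter 2.** Proposition 2.2 expresses the fourth derivative of $V_G$ through integrals along the edges of the parallel surface. These integrals are elementary, except on edges equidistant from a point and a line or from two skew lines. There they are elliptic.

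**Overview of Chapter 3.** Proposition 3.1 shows that the elliptic integrals cannot cancel in a positive combination of tube functions. Theorem 3.2 deduces that such a combination is never a cubic polynomial plus a nonzero finite sum of noninteger powers.

**Overview of Chapter 4.** Theorem 4.2 shows that no lattice polyhedral spray has a regularly varying tube function of index in $(0,1)$. Theorem 4.3 proves Lapidus's conjecture for self-similar sets with polyhedral holes. Theorem 4.6 gives infinitely many principal complex dimensions.

### 1.4. Notation

A *flat* is a point, line or plane $A\subset\mathbb R^3$. We write $p_A$ for the orthogonal projection onto $A$, and set
$$d_A(x):=|x-p_Ax|,\qquad n_A(x):=\frac{x-p_Ax}{d_A(x)},\qquad m(A):=2-\dim A.$$
Thus $\nabla d_A=n_A$ and $\operatorname{div}n_A=m(A)/d_A$. A *moving plane* is a family
$$H_t=\{x:\nu\cdot x=c+c't\},\qquad |\nu|=1,\quad c'\in\{0,1\}.$$
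It is *fixed* if $c'=0$.

We call a function on an interval *elementary* if it is a finite sum
$$a_0+\sum_l a_l\log u_l+\sum_k b_kt^{\alpha_k}, \tag{1.1}$$
where the $a_l,u_l$ are algebraic functions and $b_k,\alpha_k\in\mathbb C$. We use two standard results.

**(A)** Semialgebraic sets admit finite analytic stratifications. A finite collection of semialgebraic families over an interval is simultaneously trivial over each component of the complement of a finite set [BoCoRo, Chapter 9]. By *shrinking* an interval $I$, we mean passing to an open subinterval over which the families considered are trivial and their distinguished points are analytic algebraic functions of $t$.

**(B)** Consider an algebraic family of elliptic curves over a punctured Riemann sphere, with nonconstant $j$-invariant. Its monodromy group on first homology has finite index in $SL_2(\mathbb Z)$. The local monodromy at a puncture has infinite order exactly when $j$ has a pole there. See [Kod] and [Shi].

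## 2. Basic properties of polyhedral tube functions

Throughout this chapter, $G$ is polyhedral, $d(x):=d(x,\partial G)$, and a triangulation of $\partial G$ is fixed.

### 2.1. Small radii

**Lemma 2.1.** *There are constants $\kappa_1,\kappa_2,\kappa_3$ such that $V_G(t)=\kappa_1t+\kappa_2t^2+\kappa_3t^3$ for all small $t>0$.*

*Proof.* Start with the indicator function of $\{x\in G:d(x)<t\}$. Subtract the indicators of the right prisms of height $t$ over the triangles, on each side occupied by $G$. Their total volume is $\kappa_1t$. The difference is supported within distance $Ct$ of the edges and vertices.

Along an edge, at distance at least $C't$ from its endpoints, this difference agrees with a function of $(y,t)$, where $y$ is the component of $x$ normal to the edge. That function is invariant under joint dilation of $y$ and $t$. Subtract it over the whole length of the edge. The subtracted functions have total integral $\kappa_2t^2$.

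The remainder is supported within distance $C''t$ of the vertices. Near a vertex $v$ it is invariant under joint dilation of $x-v$ and $t$, so its integral is $\kappa_3t^3$. ∎

### 2.2. The wall formula

Let $\mathcal A$ be the set of distinct flats spanned by the simplices of the triangulation. At every $x\in G$ we have $d(x)=d_A(x)$ for some $A\in\mathcal A$. Let $\Omega_A$ be the interior of $\{x\in G:d(x)=d_A(x)\}$.

The polynomials $d_A^2$ are distinct. Hence the $\Omega_A$ are disjoint and cover $G$ up to a semialgebraic set of dimension at most two. We stratify this set and call its connected two-dimensional strata *walls*. After refining the stratification, each wall $W$ has the following properties:

* It separates two regions $\Omega_A,\Omega_B$ with $A\neq B$, and $d=d_A=d_B$ on it.
* The equality $n_A=n_B$ holds everywhere or nowhere on it. In the first case we call $W$ *tangential*.
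* The function $d|_W$ is constant or has no critical points.

We work on an interval $I\subset(0,\infty)$ containing no value taken constantly by $d$ on a stratum. Write $W_t:=W\cap\{d=t\}$. Let $2\varphi$ be the angle between $n_A$ and $n_B$, and define
$$T_W(t):=\int_{W_t}\tan\varphi\,ds,\qquad T_A:=\sum_{W\subset\partial\Omega_A}T_W,$$
$$L_mT:=T''+m\,(T/t)'+m(m-1)\,T/t^2 .$$

A tangential wall lies in a fixed plane, namely $\{p_A=p_B\}$. For $x$ on the wall, this plane contains both $x$ and $p_Ax$. Thus $n_A$ is tangent to the wall.

**Proposition 2.2.** *In the sense of distributions on $I$,*
$$V_G^{(4)}=-\sum_{A\in\mathcal A}L_{m(A)}T_A. \tag{2.1}$$

*Proof.* Near a nontangential wall, $d$ equals either $\min(d_A,d_B)$ or $\max(d_A,d_B)$. The second possibility is excluded because $d(x)^2-|x|^2$ is concave. The outer normal of $\Omega_A$ is therefore
$$\frac{n_A-n_B}{|n_A-n_B|}.$$
Its scalar product with $n_A$ is $\sin\varphi$, and the gradient of $d|_W$ has length $\cos\varphi$. By the coarea formula, $T_W(t)\,dt$ is the outward flux of $n_A$ through $W$ between the levels $t$ and $t+dt$. This also holds for tangential walls, where both quantities vanish.

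Let $a_A(t)$ be the area of $\Omega_A\cap\{d=t\}$. The divergence theorem for $n_A$ on $\Omega_A\cap\{t_1<d<t_2\}$ gives
$$a_A'=\frac{m(A)}{t}\,a_A-T_A .$$
For $m\in\{0,1,2\}$ we have $\big(t^m\int t^{-m}T\,dt\big)'''=L_mT$. Hence $a_A'''=-L_{m(A)}T_A$. Since $V_G'=\sum_Aa_A$, this proves (2.1). ∎

### 2.3. Conic walls and elliptic walls

Let $W$ be a nontangential wall between $\Omega_A$ and $\Omega_B$, with $\dim A\le\dim B$. Then $A\not\subset B$, since otherwise $d_A^2-d_B^2=|p_A-p_B|^2$ and $W$ would be tangential.

We call $W$ *elliptic* if $A,B$ are a point and a line, or two skew lines. Otherwise we call it *conic*.

The slices $W_t$ of a conic wall lie in a moving plane $H_t$. If $B$ is a plane, we take $\nu=n_B$ and $c'=1$. If $A,B$ are two points or two coplanar lines, then $d_A^2-d_B^2$ is affine or a product of two affine functions. In that case $W$ lies in a fixed plane.

On $C_t:=\{d_A=t\}\cap H_t$, define the tangent field and the one-form
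$$X:=(x-p_Ax)\times\nu,\qquad \eta:=\big((x-p_Ax)\cdot\nu-c't\big)\frac{ds}{|X|},$$
with $C_t$ oriented by $X$.

**Lemma 2.3.** *On a conic wall, $\tan\varphi\,ds=\pm\eta$. The sign depends only on the side of $H_t$ occupied by $\Omega_A\cap\{d=t\}$. Along $C_t$, the form $\eta$ has a primitive*
$$R(x,t)+\lambda(t)\log u(x,t), \tag{2.2}$$
*where $R$ is rational and $\lambda,u$ are affine, with complex coefficients. In particular, $T_W$ is elementary after shrinking $I$.*

*Proof.* The wall lies in the zero set of $\nu\cdot x-c-c'd_A(x)$, whose gradient $\nu-c'n_A$ does not vanish on it. Therefore
$$\tan\varphi=\pm\frac{n_A\cdot\nu-c'}{|n_A\times\nu|},$$
with the sign given by the outer normal. This proves the first assertion.

Parametrize $C_t$ by $dx/d\theta=X$. Then $\eta=\ell(x,t)\,d\theta$ with $\ell$ affine.

If $C_t$ consists of parallel lines with unit direction $e$, then $X$ and $\ell$ are constant on each line. A primitive is $\ell\,(x\cdot e)/(X\cdot e)$.

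Otherwise $C_t$ is an ellipse whose center $x_*(t)$ is affine in $t$. The vector $v=x-x_*(t)$ satisfies $dv/d\theta=Mv$, where $M$ is a fixed linear map of $\nu^\perp$ with eigenvalues $\pm i\omega\ne0$. Then $\int v\,d\theta=M^{-1}v$. Also, up to a constant, $\theta=(i\omega)^{-1}\log u$ for a complex linear function $u$ of $v$. This gives (2.2). ∎

For $h>0$, we introduce two families of elliptic curves $w^2=P_t(z)$, each with a differential $\vartheta=g\,dz/w$:

| type | $P_t(z)$ | $g$ | a cross-ratio of the branch points |
|---|---|---|---|
| $\mathrm I_h$ | $(t^2-z^2)(z-h)$ | $z$ | $(t-h)/(2t)$ |
| $\mathrm{II}_h$ | $(t^2-(z+h)^2)(t^2-(z-h)^2)$ | $t^2+h^2-z^2$ | $h^2/t^2$ |

Neither differential has residues. In type I there is only one pole. In type II the expansions of $g/w$ at infinity are even in $z$.

**Lemma 2.4.** *Let $W$ be elliptic, and let $2h$ be the distance between $A$ and $B$. Assign to $W$ the type $\mathrm I_h$ if $A$ is a point, and $\mathrm{II}_h$ otherwise. After shrinking $I$,*
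$$T_W(t)=c_W\sum_j\int_{z_j(t)}^{z_j'(t)}\frac{g\,dz}{\sqrt{P_t(z)}}+\text{an algebraic function}. \tag{2.3}$$
*Here $c_W>0$, the functions $z_j<z_j'$ are real and algebraic, and $P_t>0$ between them. The sum is nonempty if $W_t$ is nonempty.*

*Proof.* Use Cartesian coordinates $(x,y,z)$. The vector $n_A\times n_B$ is tangent to $W_t$ and has length $\sin2\varphi$. Thus
$$\tan\varphi\,ds=(1-n_A\cdot n_B)\frac{|dz|}{|(n_A\times n_B)_z|}.$$

In the first case, let $B$ be the $x$-axis and $A=(0,0,2h)$. On $W_t$ we have $y^2=t^2-z^2$ and $x^2=4h(z-h)$. Therefore
$$\tan\varphi\,ds=\frac{2hz\,|dz|}{|xy|}=\sqrt h\,\frac{z\,|dz|}{\sqrt{P_t(z)}}.$$

In the second case, place the lines horizontally through $(0,0,-h)$ and $(0,0,h)$. Let $y_1,y_2$ be the coordinates along their horizontal unit normals, and let $\beta\in(0,\pi)$ be the angle between these normals. Then $y_1^2=t^2-(z+h)^2$ and $y_2^2=t^2-(z-h)^2$, and
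$$\tan\varphi\,ds=\frac{t^2+h^2-z^2-y_1y_2\cos\beta}{|y_1y_2|\sin\beta}\,|dz|=\frac{g\,|dz|}{\sin\beta\,\sqrt{P_t(z)}}\mp\cot\beta\,|dz| .$$

In both cases, cut $W_t$ into finitely many arcs on which $P_t(z)\neq0$. The coordinate $z$ is monotone on each arc, and (2.3) follows. ∎

## 3. Monodromy of tube functions

In this chapter,
$$U:=\sum_{i=1}^m c_iV_{G_i},$$
where the $G_i$ are polyhedral and $c_i>0$. A wall means a wall of any of the $G_i$.

### 3.1. Elliptic walls do not cancel

The use of monodromy to study volume functions goes back to Newton's lemma on ovals, as interpreted by Arnold and Vassiliev [Vas]. The last step of the next proof adapts a classical idea associated with Manin's theorem of the kernel [Man]: in a nonconstant family, a single-valued elliptic logarithm must vanish. We give a direct argument, which allows real coefficients.

**Proposition 3.1.** *Suppose that $U^{(4)}$ is elementary on an interval $I$. Then, after shrinking $I$, we have $W_t=\emptyset$ for every elliptic wall $W$ and every $t\in I$.*

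*Proof.* Shrink $I$ so that Chapter 2 applies and each wall meets all or none of the levels $t\in I$. Suppose that the set $\mathcal F$ of types of the elliptic walls meeting these levels is nonempty. Fix $t_0\in I$. Since $d\ge h$ on a wall with parameter $h$, we have $t_0>h$ for each type in $\mathcal F$.

For $f\in\mathcal F$, let $E_f$ be the corresponding compact elliptic curve at $t_0$. Lift the intervals in (2.3) to the sheet $w>0$, give them the weights $c_ic_W$, and add over all walls of type $f$. This defines a real one-chain $\Gamma_f$, varying with $t$. All its weights are positive, so
$$J_f(t):=\int_{\Gamma_f}\frac{dz}{w}>0\qquad(t\in I). \tag{3.1}$$
By (2.1) and Lemmas 2.3 and 2.4, the function
$$e(t):=\sum_{f\in\mathcal F}M_f\int_{\Gamma_f}\vartheta_f \tag{3.2}$$
is elementary. Here $M_f=L_1+L_2$ in type I and $M_f=2L_1$ in type II.

Consider the algebraic functions occurring in a representation (1.1) of $e$, together with both coordinates of all endpoints in the chains. Choose a finite set $\Sigma\subset\mathbb C$ containing:

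* $0$ and all the numbers $\pm h$;
* the singularities of these algebraic functions, and the zeros of the arguments of the logarithms;
* the isolated values of $t$ at which endpoints or roots of $P_t$ collide, on any branch.

Let $\pi:=\pi_1(\mathbb C\setminus\Sigma,t_0)$. Let $\pi'$ be the finite-index subgroup fixing all these algebraic germs, and let $\pi''$ be its commutator subgroup.

*Step 1: The periods are independent.* Put $\mathcal H_f:=H_1(E_f;\mathbb C)$. By (B), the action of $\pi'$ on $\mathcal H_f$ is irreducible and nonabelian. From the table, the poles of the $j$-invariant are
$$\{0,h,-h\}\ \text{ in type }\mathrm I_h,\qquad \{0,h,-h,\infty\}\ \text{ in type }\mathrm{II}_h.$$
These sets distinguish the types. By (B) again, the representations $\mathcal H_f$ of $\pi$ are pairwise nonisomorphic.

Define a $\pi$-equivariant linear map from $\bigoplus_f\mathcal H_f$ to germs at $t_0$ by
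$$\Phi\big((\delta_f)\big):=\sum_fM_f\oint_{\delta_f}\vartheta_f .$$
It is well defined because the $\vartheta_f$ have no residues. Its kernel is a subrepresentation, hence a sum of some of the $\mathcal H_f$.

The period map $\delta\mapsto\oint_\delta\vartheta_f$ is nonzero. Indeed, $g$ and $P_t$ are positive between the branch points $h$ and $t$ in type I, and between $h-t$ and $t-h$ in type II. By irreducibility, the period map is injective.

If $\Phi$ vanished on $\mathcal H_f$, the periods would solve $M_fy=0$. This is a second-order Euler equation, whose monodromy factors through $\pi_1(\mathbb C\setminus\{0\})=\mathbb Z$. That is impossible, because the action on $\mathcal H_f$ is nonabelian. Thus $\Phi$ is injective.

*Step 2: Each $J_f$ has finitely many branches.* Let $\gamma\in\pi'$. It fixes the endpoints of $\Gamma_f$, so $\gamma\Gamma_f-\Gamma_f$ is a cycle. Let $\delta_f\in\mathcal H_f$ be its class. Continuing (3.2) along $\gamma$ gives
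$$\Phi\big((\delta_f)\big)=\gamma e-e .$$
The right side is a linear combination of the functions $a_l$ and $t^{\alpha_k}$ in (1.1), and so is fixed by $\pi''$. By Step 1, each $\delta_f$ is fixed by $\pi''$.

The $\pi''$-fixed vectors form a $\pi'$-invariant subspace of $\mathcal H_f$. This subspace is proper, since the action is nonabelian, and therefore it is zero. Hence $\delta_f=0$, and $J_f$ is fixed by $\pi'$.

*Step 3: Each $J_f$ vanishes.* By Step 2, $J_f$ is single-valued on the finite covering $Y$ of $\mathbb C\setminus\Sigma$ defined by $\pi'$. Set
$$B(t):=\sup_\Lambda\int_\Lambda\frac{|dz|}{|P_t(z)|^{1/2}},$$
where $\Lambda$ ranges over straight segments in $\mathbb C$. We claim that $|J_f|\le CB$ on $Y$.

Mark in the $z$-plane the roots of $P_t$ and the projections of the endpoints of $\Gamma_f$. Partition $Y$ into finitely many contractible semialgebraic cells on which coincidences, betweenness and orientations of triples of marked points are constant. Over each cell, the convex hull of the marked points has a continuously varying rectilinear triangulation with these points as vertices.

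A continuously varying chain with marked endpoints is then homologous to a fixed combination of lifts of edges of this triangulation. This bounds $|J_f|$ by a constant times $B$ on the cell. There are finitely many cells, so the claim follows.

At a finite value $t_*$, the roots of $P_t$ collide at most in pairs, with separation comparable to $|t-t_*|$. Also, $|P_t(z)|^{-1/2}=O(|z|^{-3/2})$ for large $z$. Hence
$$B(t)=O\big(\log(1/|t-t_*|)\big)\qquad(t\to t_*).$$
As $t\to\infty$, the substitution $z=t\xi$ gives $B(t)=O(|t|^{-1/2})$ in type I and $B(t)=O(|t|^{-1}\log|t|)$ in type II.

The elementary symmetric functions of the branches of $J_f$ are holomorphic on $\mathbb C\setminus\Sigma$. By these bounds, their singularities are removable and they tend to zero at infinity. They vanish by Liouville's theorem. Thus $J_f=0$, contradicting (3.1). ∎

### 3.2. Absence of noninteger powers

**Theorem 3.2.** *Suppose that, on some open interval,*
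$$U(t)=q(t)+\sum_{k=1}^Kb_kt^{\alpha_k},$$
*where $q$ is a polynomial of degree at most three and $\alpha_1,\dots,\alpha_K\in\mathbb C\setminus\mathbb Z$ are distinct. Then $b_1=\dots=b_K=0$.*

*Proof.* By Proposition 3.1, we may work on an interval $I$ whose levels meet only conic and tangential walls. We shrink $I$ further as needed.

Call a *corner* an isolated point of
$$H_t\cap H'_t\cap\{d_C=t\},$$
where $H,H'$ are nonparallel moving planes and $C$ is a flat. We first show that, for each $G=G_i$, all the integrals in (2.1) can be taken over closed ellipses or over arcs joining corners.

*Step 1: Spheres and cylinders.* Let $\dim A\le1$. Put $Z_t:=\{d_A=t\}$ and consider the patch $\Omega_A\cap Z_t$. Apart from finitely many points, its relative boundary lies in the sections of $Z_t$ by finitely many moving planes.

The one-dimensional components of these sections are ellipses and lines. Cut them at the points where two distinct components meet. These points are corners. We call the resulting curves *edges*. Up to finitely many points, the patch is a union of components of the complement of these curves, together with some edges interior to it.

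Call an edge *active* if it contains an arc of a conic wall bounding $\Omega_A$. The patch lies on exactly one side of an active edge, along its whole length. Thus the edge is covered, up to finitely many points, by slices of walls bounding $\Omega_A$.

All these walls lie in the connected analytic surface swept out by the edge as $t$ varies. The flux computation of Lemma 2.3 depends only on that surface and on the side occupied by $\Omega_A$. Consequently,
$$T_A=\sum_{\text{active edges }\varepsilon}\pm\int_\varepsilon\eta . \tag{3.3}$$

*Step 2: Walls between a plane and a point or line.* Let $B$ be a plane, with $\dim A\le1$ and $A\not\subset B$. Then $\{d_A=d_B\}$ is a paraboloid, a parabolic cylinder or a nondegenerate cone. It contains no open piece of a plane.

All other conic or tangential walls bounding $\Omega_A$ lie in fixed planes. It follows that if one wall along an active edge is a conic wall with a plane on its other side, then all the walls along that edge are of this kind. The contribution of such walls to $\sum_{\dim B=2}T_B$ is therefore a sum of whole terms from (3.3).

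*Step 3: Walls between two planes.* The slices of such a wall lie in a line $H_t\cap H_t'$. Cut this line at its isolated intersections with all the sets $\{d_C=t\}$, $C\in\mathcal A$. These cut points are corners. On each resulting open interval, every $d_C$ equals $t$ either everywhere or nowhere.

Suppose that such an interval contains an arc of $W_t$. Since $d$ is continuous and equals one of the $d_C$ at each point, the set where $d=t$ is both open and closed in the interval. Thus $d=t$ throughout.

Near any compact subinterval, $d$ takes its values only from those $d_C$ that equal $t$ on the interval. These functions are invariant under translation along the line. By continuity, so is $d$. Hence the same two regions meet along the entire interval, and it contributes an integral of $\eta$ between two corners.

*Step 4: Corners do not branch at zero.* Write the line $H_t\cap H'_t$ as $x_0+tx_1+s\,x_2$, with $s\in\mathbb R$. The equation $d_C=t$ takes the form
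$$|a+tb+sc|^2=t^2,$$
with fixed real vectors $a,b,c$. Since the solution is isolated, $c\neq0$. Let $a',b'$ be the components of $a,b$ orthogonal to $c$. Then
$$s=s_0(t)\pm|c|^{-1}\sqrt{t^2-|a'+tb'|^2},$$
with $s_0$ affine. If $a'\ne0$, the radicand is nonzero at $t=0$. If $a'=0$, it is a constant multiple of $t^2$. In both cases, every branch of the corner is holomorphic near $t=0$.

*Step 5: Conclusion.* Continue (2.1) from $I$ into a small punctured disc about $0$, along a path avoiding the finitely many singularities. By (2.2) and Steps 1–4, each integral becomes $f_1(t)+f_2(t)\log t$, with $f_1,f_2$ meromorphic at $0$. The operators $L_m$ preserve this class of functions. Thus
$$\sum_kb_k\,\alpha_k(\alpha_k-1)(\alpha_k-2)(\alpha_k-3)\,t^{\alpha_k-4}=F_1(t)+F_2(t)\log t,$$
with $F_1,F_2$ meromorphic at $0$.

Let $\mathcal T$ denote continuation once around $0$. The operator $(\mathcal T-1)^2$ annihilates the right side. It multiplies the $k$-th term on the left by $(e^{2\pi i\alpha_k}-1)^2\ne0$. Distinct powers are linearly independent, so every $b_k$ is zero. ∎

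## 4. Lattice sprays, self-similar sets and their complex dimensions

### 4.1. Lattice polyhedral sprays

**Lemma 4.1.** *Let $r,\alpha\in(0,1)$, let $G_1,\dots,G_m$ be polyhedral, and let $\beta_{ij}\ge0$ be bounded. Then the function*
$$Q(x):=\sum_{i=1}^m\sum_{j\in\mathbb Z}\beta_{ij}\,r^{j\alpha}\,V_{G_i}(r^{-j}x)$$
*is not a nonzero finite linear combination of noninteger complex powers of $x$.*

*Proof.* Restrict to $1<x<2$. For large positive $j$ the terms are constant, and their sum converges because $\alpha>0$. For large negative $j$ they are cubic polynomials, by Lemma 2.1. The coefficient of $x^k$, $k=1,2,3$, is then $O(r^{|j|(k-\alpha)})$, which is summable.

The finitely many remaining terms are nonnegative multiples of the tube functions $V_{r^jG_i}(x)$. Theorem 3.2 applies. ∎

**Theorem 4.2.** *Let $\Omega\subset\mathbb R^3$ be a lattice polyhedral spray. There is no $\alpha\in(0,1)$ such that*
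$$\lim_{t\to0^+}\frac{V_\Omega(xt)}{V_\Omega(t)}=x^\alpha\qquad\text{for all }x>0. \tag{4.1}$$
*In particular, for $2<D<3$, the function $t^{D-3}V_\Omega(t)$ has no positive finite limit at $0$.*

*Proof.* Write $V:=V_\Omega$, and let $a_{in}$ be the number of copies of $r^nG_i$. Then
$$V(t)=\sum_{i,n}a_{in}r^{3n}V_{G_i}(r^{-n}t).$$
Taking $t=r^n$ shows that $b_{in}:=a_{in}r^{3n}/V(r^n)\le1/V_{G_i}(1)$. For $N\ge0$,
$$\frac{V(r^Nx)}{V(r^N)}=\sum_i\sum_{j\ge-N}b_{i,N+j}\,\frac{V(r^{N+j})}{V(r^N)}\,V_{G_i}(r^{-j}x). \tag{4.2}$$

Assume (4.1), and fix $0<\epsilon<\min(\alpha,1-\alpha)$. Since $V(r^{n+1})/V(r^n)\to r^\alpha$, we have
$$V(r^{N+j})/V(r^N)\le Cr^{j\alpha-\epsilon|j|}\qquad(N\ge0,\ j\ge-N).$$
Also, $V_{G_i}(t)\le C\min(t,1)$. The terms of (4.2) therefore have a summable majorant independent of $N$.

Choose a sequence $N\to\infty$ along which $b_{i,N+j}\to\beta_{ij}$ for all $i,j$. Dominated convergence gives $x^\alpha=Q(x)$, contradicting Lemma 4.1. ∎

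### 4.2. Self-similar sets with polyhedral holes

**Theorem 4.3.** *Let $F\subset\mathbb R^3$ be the attractor of a system of contracting similarities with a polyhedral feasible open set $O$ satisfying $\partial O\subset F$. Assume that the dimension $D$ of $F$ is not an integer. Then $F$ is Minkowski measurable if and only if the system is nonlattice.*

*Proof.* The nonlattice case is Gatzouras's theorem. Suppose that the system is lattice. Since $\partial O\subset F$ and $D$ is not an integer, we have $2<D<3$. In particular, $|F|=0$.

We use the tiling of Pearse and Winter [PeWi]. Put
$$G:=O\setminus\bigcup_i\overline{S_iO}.$$
Since $F\subset\overline O$, we have $G\cap F=\emptyset$ and $F\cap S_wO=S_w(F\cap O)$ for every word $w$. Hence the sets $S_wG$ are disjoint subsets of $\Omega:=O\setminus F$.

Conversely, a point of $\Omega$ lies in $G$ or in some $S_i\Omega$, because $S_i\partial O\subset F$. Iteration of this alternative terminates, since the point has positive distance from $F$. Thus $\Omega=\bigsqcup_wS_wG$. The set $G$ is nonempty and polyhedral, so $\Omega$ is a lattice polyhedral spray.

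On $\Omega$, the distances to $F$ and to $\partial\Omega$ agree. Moreover, $F_t\setminus O\subset(\partial O)_t$. Therefore
$$0\le|F_t|-V_\Omega(t)\le Ct=o(t^{3-D}).$$
Theorem 4.2 shows that $F$ is not Minkowski measurable. ∎

**Example 4.4** (*Sponges with closed holes*). Divide the unit cube into $n^3$ equal cubes, where $n\ge3$. Remove any nonempty collection of cubes that do not touch its boundary, and iterate. More than $n^2$ and fewer than $n^3$ cubes remain at the first step, so $2<D<3$. By Theorem 4.3, the resulting sponge is not Minkowski measurable.

One may also choose the removed collection separately in each cube of each generation, randomly or otherwise. There are only finitely many possible collections, so the holes still form a lattice polyhedral spray. By Theorem 4.2, no such set is Minkowski measurable in any dimension $D\in(2,3)$.

**Example 4.5** (*A hole that is not pluriphase*). Take $n=9$, with coordinates scaled to $[0,9]^3$. Keep the outer shell of cubes, the cube $[3,4]^3$, and the bar $[3,5]\times[5,6]\times[5,6]$.

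Consider points near $(4,\tfrac92,\tfrac92)$ with $x>4$. Their nearest point on the cube is the vertex $(4,4,4)$, and their nearest point on the bar lies on the edge $y=z=5$. The hole therefore has an elliptic wall. By Proposition 3.1, there is an interval on no subinterval of which its tube function is elementary. In particular, the tube function is not piecewise polynomial.

### 4.3. Principal complex dimensions

**Theorem 4.6.** *Let $\Omega\subset\mathbb R^3$ be a self-similar spray with polyhedral generator $G$. Suppose that its ratios generate the group $r^{\mathbb Z}$, where $0<r<1$, and that $\sum r_i^D=1$ with $2<D<3$. Put $\mathbf p:=2\pi/\log(1/r)$. Then infinitely many of the numbers*
$$s_k:=D+ik\mathbf p,\qquad k\in\mathbb Z,$$
*are principal complex dimensions of $\Omega$.*

*Proof.* We use the following identities from [LapRaŽu, §§3.2 and 4.3]:
$$\zeta_\Omega(s)=\frac{\zeta_G(s)}{1-\sum_ir_i^s},\qquad \zeta_G(s)=(3-s)\int_0^\infty t^{s-4}V_G(t)\,dt .$$
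The first gives the meromorphic continuation of $\zeta_\Omega$ to $\operatorname{Re}s>2$. The second holds for $2<\operatorname{Re}s<3$. Each $s_k$ is a simple zero of the denominator, so it suffices to show that $\zeta_G(s_k)\ne0$ for infinitely many $k$.

Consider the continuous function
$$\Psi(x):=\sum_{j\in\mathbb Z}(r^{-j}x)^{D-3}V_G(r^{-j}x).$$
It is positive and satisfies $\Psi(rx)=\Psi(x)$. Unfolding the sum gives its Fourier coefficients:
$$\int_r^1\Psi(x)\,x^{ik\mathbf p}\,\frac{dx}{x}=\frac{\zeta_G(s_k)}{3-s_k}.$$
If only finitely many were nonzero, then $x^{3-D}\Psi(x)$ would be a nonzero finite combination of the noninteger powers $x^{3-s_k}$. This contradicts Lemma 4.1 with $\alpha=3-D$. ∎

**Remark 4.7.** Proposition 3.1 needs finitely many walls, so the proof does not cover sets such as the Menger sponge, whose holes have fractal boundaries. The classification of walls in §2.3 is specific to $\mathbb R^3$, and we make no claim in higher dimensions.
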